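\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Edg}{\operatorname{Edg}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Star-fillings and weighted crossings of loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Turaev's theorems expressing the intersection form, the Goldman bracket, and the Turaev cobracket of a surface through a star-filling. The three operations are treated at once, and no quasi-surfaces are used.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The crossings of loops in an oriented surface~$\Gamma$ give rise to three classical operations. Counted with signs, they yield the intersection form $\cdot_\Gamma$ in $H_1(\Gamma)$. Joining two loops at their crossings, one obtains the Lie bracket of Goldman \cite{Go}. Splitting a loop at its self-crossings, one obtains the Lie cobracket of Turaev \cite{Tu1}. In \cite{Tu2}, Turaev showed that all three operations can be read off from the points where the loops meet a suitable family of trees, and that the contribution of each tree is itself a homotopy invariant. Our purpose is to give a short direct proof of these results. We first state them.

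Let $\Gamma$ be a smooth compact connected oriented surface with non-empty boundary. A \emph{star} in~$\Gamma$ is an embedded tree~$s$ with $n\geq 2$ edges, all directed from a common vertex (the center) to the leaves, such that $s\cap\partial\Gamma$ is the set of leaves. Stars and their isotopies are smooth on each edge. Turning around the center in the positive direction, we order the set of edges $\Edg(s)$ cyclically. The successor of an edge~$e$ is denoted by~$e^+$ and its predecessor by~$e^-$. A loop~$a$ is \emph{$s$-generic} if it avoids the vertices, is transversal to the edges, and visits each point of~$s$ at most once. At a point $p\in a\cap e$, put $\mu_p(a)=1$ if~$a$ crosses~$e$ from left to right, and $\mu_p(a)=-1$ otherwise. Let $a\cdot e$ be the sum of these signs. For two $s$-generic loops, put
\begin{equation}\label{form}
a\cdot_s b=\sum_{e\in\Edg(s)}\big((a\cdot e)(b\cdot e^+)-(b\cdot e)(a\cdot e^+)\big).
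\end{equation}

\begin{theor}[Turaev]\label{T1}
Formula \eqref{form} induces a skew-symmetric bilinear form $\cdot_s$ in $H_1(\Gamma)$. Isotopic stars induce the same form.
\end{theor}

A finite family~$F$ of disjoint stars is a \emph{star-filling} of~$\Gamma$ if every component of the complement of their union is a disk whose intersection with $\partial\Gamma$ consists of one or two open segments.

\begin{theor}[Turaev]\label{T2}
If $F$ is a star-filling of~$\Gamma$, then $2\,\cdot_\Gamma=\sum_{s\in F}\cdot_s$.
\end{theor}

Let $M$ be the free abelian group on the free homotopy classes $\langle a\rangle$ of loops~$a$ in~$\Gamma$. For loops in general position, Goldman's bracket is given by
$$[\langle a\rangle,\langle b\rangle]_\Gamma=\sum_{r\in a\cap b}\varepsilon_r(a,b)\,\langle a_rb_r\rangle,$$
where $\varepsilon_r(a,b)$ is the sign of the crossing and $a_r,b_r$ are the loops $a,b$ based at~$r$. For $s$-generic $a,b$ and points $p\in a\cap s$, $q\in b\cap s$, let $a_pb_q$ stand for $a_pc\,b_qc^{-1}$, where $c$ is a path in~$s$ from~$p$ to~$q$. Put
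\begin{equation}\label{bracket}
[a,b]_s=\sum_{e\in\Edg(s)}\Big(\sum_{p\in a\cap e,\ q\in b\cap e^+}-\sum_{p\in a\cap e^+,\ q\in b\cap e}\Big)\,\mu_p(a)\,\mu_q(b)\,\langle a_pb_q\rangle .
\end{equation}

\begin{theor}[Turaev]\label{T3}
Formula \eqref{bracket} induces a skew-symmetric bilinear map $[\,,\,]_s:M\times M\to M$, which is the same for isotopic stars. If $F$ is a star-filling of~$\Gamma$, then $2\,[\,,\,]_\Gamma=\sum_{s\in F}[\,,\,]_s$.
\end{theor}

Put $\langle a\rangle_0=0$ for contractible~$a$ and $\langle a\rangle_0=\langle a\rangle$ for all other loops. Write $x\wedge y=x\otimes y-y\otimes x$. For a loop~$a$ in general position, the cobracket is given by
$$\nu_\Gamma(\langle a\rangle)=\sum_r\langle a^1_r\rangle_0\wedge\langle a^2_r\rangle_0\in M\otimes M.$$
Here $r$ runs over the double points of~$a$, and $a^1_r,a^2_r$ are the two loops into which $r$ splits~$a$, numbered so that their initial tangent vectors form a positive basis. For $s$-generic~$a$ and distinct $p,q\in a\cap s$, let $a_{p,q}$ be the part of~$a$ from~$p$ to~$q$, closed up by a path in~$s$. Put
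\begin{equation}\label{cobracket}
\nu_s(a)=\sum_{e\in\Edg(s)}\ \sum_{p\in a\cap e,\ q\in a\cap e^+}\mu_p(a)\,\mu_q(a)\,\langle a_{p,q}\rangle_0\wedge\langle a_{q,p}\rangle_0 .
\end{equation}

\begin{theor}[Turaev]\label{T4}
Formula \eqref{cobracket} induces a skew-symmetric linear map $\nu_s:M\to M\otimes M$, which is the same for isotopic stars. If $F$ is a star-filling of~$\Gamma$, then $2\,\nu_\Gamma=\sum_{s\in F}\nu_s$.
\end{theor}

The only earlier proof known to us is the original one. It extends each of the three operations to quasi-surfaces with oriented gates, checks invariance under six local moves, removes the dependence on the gate orientations, and studies two transformations of quasi-surfaces, see \cite[Sections 2--7]{Tu2}. That theory has other uses, see \cite{Tu3}, and we neither use nor reprove it.

Our proof starts from a simple observation. In a simply connected part of~$\Gamma$, the term attached to two points of the loops depends only on the strands containing these points, and it vanishes if the strands coincide. We may therefore work with two strands at a time, and then only integers are involved. In a neighborhood of a star this gives the homotopy invariance. In the disks complementary to a star-filling it gives the three formulas.

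Several ingredients have appeared before. Combinatorial descriptions of the bracket and cobracket go back to Chas \cite{Ch}. Yamamoto \cite{Ya} computes both operations by grouping the crossings according to pairs of arcs in a disk, and he uses the elementary identity \eqref{chords} below. Signed sums over pairs of points on a boundary segment are due to Turaev, and so is the cancellation of the pairs lying on one edge, see \cite[Sections 3.4 and 7.1]{Tu2}. Our Lemma~\ref{disk} is a version, for one pair of arcs, of his observation that a disk with at most two gates carries zero operations \cite[Section 5.4]{Tu2}. Our Lemma~\ref{invariance} is akin to the invariance of gate operations in \cite[Section 3]{Tu3}. We prove all that we need from these sources. We take for granted only elementary surface topology and the fact that $\cdot_\Gamma$, $[\,,\,]_\Gamma$, $\nu_\Gamma$ are well defined.

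Section~\ref{weights} sets up a common notation for the operations. Sections~\ref{stars} and~\ref{fillings} contain the two steps of the proof. In Section~\ref{proofs} we deduce Theorems \ref{T1}--\ref{T4} and their versions for closed surfaces.

\section{Weights}\label{weights}

\subsection{Bridges and strands}
Fix a closed oriented 1-manifold~$S$. A \emph{curve} is a continuous map $f:S\to\Gamma$. A \emph{bridge} is a quadruple $(f,t,u,c)$ consisting of a curve~$f$, two distinct points $t,u\in S$, and a path~$c$ in~$\Gamma$ from $f(t)$ to $f(u)$. A \emph{weight} is a function~$W$ from the set of bridges to an abelian group such that
\begin{itemize}
\item[(W1)] $W$ is constant on every continuous one-parameter family of bridges (all four entries may vary);
\item[(W2)] $W(f,u,t,c^{-1})=-W(f,t,u,c)$;
\item[(W3)] $W(f,t,u,c)=0$ if $c$ is the restriction of~$f$ to an embedded arc in~$S$ leading from~$t$ to~$u$ (in either direction along~$S$).
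\end{itemize}
Suppose that $f(t),f(u)$ lie in a simply connected set $U\subset\Gamma$. Put $W_U(t,u)=W(f,t,u,c)$, where $c$ is a path in~$U$. By (W1), the choice of~$c$ does not matter. A \emph{strand} of~$f$ in~$U$ is the restriction of~$f$ to a connected subset of $f^{-1}(U)$.

\begin{lemma}\label{strands}
Let $\alpha=f|_J$ and $\beta=f|_{J'}$ be strands in~$U$. Then $W_U(t,u)=0$ for all distinct $t,u\in J$. If $J\cap J'=\emptyset$, then $W_U(t,u)$ has the same value for all $t\in J$, $u\in J'$. We denote this value by $W_U(\alpha,\beta)$.
\end{lemma}

\begin{proof}
For the first claim, choose $c$ along~$\alpha$ and apply (W3). For the second, slide $t$ in~$J$ and $u$ in~$J'$, prolong $c$ along $\alpha$ and~$\beta$ accordingly, and apply (W1).
\end{proof}

\subsection{Two sums}
A curve~$f$ is \emph{generic} if it is an immersion into $\Int(\Gamma)$ whose multiple points are transversal double points. Write each double point as $r=f(t_r)=f(u_r)$ so that the basis $(f'(t_r),f'(u_r))$ is positive, and put
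$$I(f)=\sum_r W_{\{r\}}(t_r,u_r).$$

A curve~$f$ is \emph{transversal} to a star~$s$ if it avoids the vertices and meets the edges transversely. Then the set $f^{-1}(s)$ is finite, and each of its points~$t$ has a sign $\mu_t$ defined as in Section~\ref{intro}. Put
$$I_s(f)=\sum_{e\in\Edg(s)}\ \sum_{t\in f^{-1}(e),\ u\in f^{-1}(e^+)}\mu_t\,\mu_u\,W_s(t,u).$$

\subsection{Examples}\label{examples}
1. Let $S=S_1\sqcup S_2$ consist of two circles, so that a curve is a pair of loops $f=(a,b)$. For $t\in S_1$, $u\in S_2$, put
$$W(f,t,u,c)=\langle a_t\,c\,b_u\,c^{-1}\rangle\in M,$$
where $a_t,b_u$ are the loops $a,b$ started at $t,u$. Define $W$ by (W2) for $t\in S_2$, $u\in S_1$, and put $W=0$ if $t,u$ lie on the same circle. This is clearly a weight, and
$$I(f)=[\langle a\rangle,\langle b\rangle]_\Gamma,\qquad I_s(f)=[a,b]_s.$$

2. Let $S$ be one circle, so that a curve is a loop~$a$. Let $a[t,u]$ be the restriction of~$a$ to the positive arc from~$t$ to~$u$. Put
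$$W(a,t,u,c)=\langle a[t,u]\,c^{-1}\rangle_0\wedge\langle a[u,t]\,c\rangle_0\in M\otimes M.$$
Conditions (W1) and (W2) are clear. In (W3) we have $c=a[t,u]$ or $c=a[u,t]^{-1}$, so that one of the two factors is zero. For this weight,
$$I(a)=\nu_\Gamma(\langle a\rangle),\qquad I_s(a)=\nu_s(a).$$

In the next two sections, $W$ is an arbitrary weight.

\section{Stars}\label{stars}

\subsection{Two strands}\label{two}
Formula \eqref{form} makes sense for any strands $\alpha,\beta$ of a curve transversal to~$s$. Fix an edge $e_0$ of~$s$. Shifting the summation index in the second term of \eqref{form} and using that $\sum_e(\beta\cdot e^+-\beta\cdot e^-)=0$, we get
\begin{equation}\label{differences}
\alpha\cdot_s\beta=\sum_{e\in\Edg(s)}(\alpha\cdot e-\alpha\cdot e_0)\,(\beta\cdot e^+-\beta\cdot e^-).
\end{equation}
Any two distinct edges of~$s$ form an arc with both ends in $\partial\Gamma$. Each factor in \eqref{differences} is either identically zero or the intersection number of a strand with such an arc. Hence $\alpha\cdot_s\beta$ is preserved by all homotopies of $\alpha,\beta$ during which their endpoints, if any, stay off~$s$.

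\subsection{Invariance}
We now pass from two strands to the whole curve.

\begin{lemma}\label{invariance}
The sum $I_s(f)$ depends only on the homotopy class of~$f$ and the isotopy class of~$s$.
\end{lemma}

\begin{proof}
Let $V$ be a contractible open neighborhood of~$s$ in~$\Gamma$. Consider any curve $f_0$, not necessarily transversal to~$s$. The compact set $f_0^{-1}(s)$ meets only finitely many components of the open set $f_0^{-1}(V)$. So there are disjoint closed segments or circles $J_1,\dots,J_m\subset S$ such that the conditions
\begin{equation}\label{open}
f(J_1\cup\dots\cup J_m)\subset V,\qquad f^{-1}(s)\subset\Int(J_1\cup\dots\cup J_m)
\end{equation}
hold for $f=f_0$. These conditions are open in the uniform topology. Hence any two curves sufficiently close to~$f_0$ are joined by a homotopy along which \eqref{open} holds.

Let $f$ be transversal to~$s$ and satisfy \eqref{open}. Put $\alpha_i=f|_{J_i}$ and group the terms of $I_s(f)$ according to the sets $J_i$ containing~$t$ and~$u$. Since $W_s(t,u)=W_V(t,u)$, Lemma~\ref{strands} and (W2) give
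\begin{equation}\label{grouped}
I_s(f)=\sum_{i<j}(\alpha_i\cdot_s\alpha_j)\,W_V(\alpha_i,\alpha_j).
\end{equation}
A homotopy satisfying \eqref{open} preserves the first factor by Section~\ref{two} and the second factor by (W1). So $I_s$ takes a single value on all transversal curves close to~$f_0$. As transversal curves are dense, $I_s$ extends to a locally constant function on the space of all curves. It is therefore a homotopy invariant.

Let now $\{s_\tau\}$ be an isotopy of stars. Given $\tau_0$, represent our homotopy class by a curve~$f$ transversal to $s_{\tau_0}$. For $\tau$ near $\tau_0$, this curve is transversal to $s_\tau$, and the points of $f^{-1}(s_\tau)$ move continuously and keep their signs. By (W1), the value of $I_{s_\tau}$ on our class is locally constant in~$\tau$, hence constant.
\end{proof}

\section{Star-fillings}\label{fillings}

\subsection{Two strands in a disk}
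Consider an oriented closed disk~$\Delta$ with at most two disjoint segments marked in $\partial\Delta$. Order the points of each segment by the counterclockwise orientation of $\partial\Delta$. Put $\sgn(p,q)=1$ if $p<q$ and $\sgn(p,q)=-1$ if $q<p$. For an endpoint~$p$ of a path, put $\eta_p=1$ if the path starts at~$p$ and $\eta_p=-1$ if it ends there.

\begin{lemma}\label{disk}
Let each of $\alpha,\beta$ be a loop in $\Int(\Delta)$ or a path in~$\Delta$ with endpoints on the marked segments, all endpoints being distinct. Then the algebraic intersection number $\alpha\cdot\beta$ satisfies
$$2\,\alpha\cdot\beta=\sum_K\ \sum_{p\in\partial\alpha\cap K,\ q\in\partial\beta\cap K}\sgn(p,q)\,\eta_p\,\eta_q,$$
where $K$ runs over the marked segments.
\end{lemma}

\begin{proof}
If $\alpha$ or $\beta$ is a loop, then both sides vanish. Suppose that both are paths. Order all of $\partial\Delta$ counterclockwise, starting from a point outside the marked segments. We claim that
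\begin{equation}\label{chords}
2\,\alpha\cdot\beta=\sum_{p\in\partial\alpha,\ q\in\partial\beta}\sgn(p,q)\,\eta_p\,\eta_q .
\end{equation}
Both sides change sign when $\beta$ is reversed, so we may assume that $\beta$ goes from $q_1$ to $q_2>q_1$. The sum $\sum_q\sgn(p,q)\,\eta_q$ equals $-2$ if $q_1<p<q_2$, that is, if $p$ lies to the right of the chord $q_1q_2$. It equals $0$ if $p$ lies to the left. Thus the right-hand side of \eqref{chords} is $2$ if $\alpha$ goes from the left of the chord to its right, $-2$ if $\alpha$ goes from the right to the left, and $0$ otherwise. This proves \eqref{chords}.

If there is one marked segment, we are done. If there are two, $K<K'$, let $x,x'$ be the sums of the signs $\eta_p$ over $\partial\alpha\cap K$ and $\partial\alpha\cap K'$. Define $y,y'$ in the same way for~$\beta$. The pairs $p,q$ lying on different segments contribute $xy'-x'y$ to \eqref{chords}. This is zero because $x'=-x$ and $y'=-y$.
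\end{proof}

\subsection{Corners}
Note first that star-fillings exist. If $\Gamma$ is a disk, take a diameter. Otherwise, present $\Gamma$ as a disk with $k\geq1$ bands attached, and join the center of the disk to each of the $2k$ boundary arcs between the feet of the bands.

Let $F$ be any star-filling, and cut $\Gamma$ open along its stars. For an edge~$e$, the sector at the center swept out in turning from~$e$ to~$e^+$ is bordered by a copy of $e^+\cup e$. We call this segment in the boundary of the cut surface the \emph{corner}~$K_e$. Its boundary orientation runs first along $e^+$ towards the center and then along~$e$ away from the center. Each edge~$e$ thus appears twice, in $K_e$ and in $K_{e^-}$, with opposite orientations.

Each component~$D$ of $\Gamma\setminus\bigcup_{s\in F}s$ gives a closed disk in the cut surface. Along the boundary of this disk, corners alternate with segments of $\partial\Gamma$. By the definition of a star-filling, the disk has at most two corners.

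\begin{lemma}\label{sum}
If a generic curve~$f$ is transversal to the stars of~$F$ and has no double points on them, then $2\,I(f)=\sum_{s\in F}I_s(f)$.
\end{lemma}

\begin{proof}
The stars cut $f$ into strands lying in the disks~$D$. In the cut surface, these strands become loops or paths with distinct endpoints on the corners. We identify the endpoints lying on $K_e$ with the points of $f^{-1}(e^+\cup e)$. The corner $K_e$ lies on the right side of~$e^+$ and on the left side of~$e$. Therefore, on $K_e$,
\begin{equation}\label{signs}
\eta_p=\mu_p\ \text{ for } p\in f^{-1}(e^+),\qquad \eta_p=-\mu_p\ \text{ for } p\in f^{-1}(e).
\end{equation}

By Lemma~\ref{strands} and (W2), the self-crossings of a strand contribute nothing to $I(f)$, and the crossings of two different strands $\alpha,\beta$ in~$D$ contribute $(\alpha\cdot\beta)\,W_D(\alpha,\beta)$.

Let $p\in\partial\alpha$ and $q\in\partial\beta$ be distinct endpoints on one corner of~$D$, and let $s$ be the star of this corner. Push the part of the corner between $p$ and~$q$ slightly into~$D$, sliding its ends along the strands. By (W1) and Lemma~\ref{strands}, we get $W_s(p,q)=W_D(\alpha,\beta)$ if $\alpha\neq\beta$, and $W_s(p,q)=0$ if $\alpha=\beta$. Now multiply the identity of Lemma~\ref{disk}, with the corners as marked segments, by $W_D(\alpha,\beta)$. Summing over all~$D$ and all unordered pairs of different strands in~$D$, and using (W2), we obtain
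$$2\,I(f)=\sum_{s\in F}\ \sum_{e\in\Edg(s)}\ \sum_{p<q\text{ in }K_e}\eta_p\,\eta_q\,W_s(p,q).$$

Two points of the same edge~$e$ occur in this sum twice, in $K_e$ and in $K_{e^-}$. They occur in opposite orders, and both times $\eta_p\eta_q=\mu_p\mu_q$ by \eqref{signs}. These two terms cancel by (W2). In the remaining terms of $K_e$ we have $p\in f^{-1}(e^+)$ and $q\in f^{-1}(e)$, so that
$$\eta_p\,\eta_q\,W_s(p,q)=-\mu_p\,\mu_q\,W_s(p,q)=\mu_q\,\mu_p\,W_s(q,p).$$
These are exactly the terms of $I_s(f)$.
\end{proof}

\section{Proof of Theorems \ref{T1}--\ref{T4} and closed surfaces}\label{proofs}

\subsection{Proof of Theorems \ref{T1}--\ref{T4}}\label{main}
Consider the two weights of Section~\ref{examples}. By Lemma~\ref{invariance}, the maps $[\,,\,]_s$ and $\nu_s$ are well defined and depend only on the isotopy class of~$s$. They are skew-symmetric because $\langle a_pb_q\rangle=\langle b_qa_p\rangle$ and $x\wedge y=-y\wedge x$. Every homotopy class of curves has a representative as in Lemma~\ref{sum}. That lemma therefore completes the proof of Theorems \ref{T3} and~\ref{T4}.

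The homomorphism $M\to\ZZ$ sending every class $\langle a\rangle$ to~$1$ carries $[a,b]_s$ to $a\cdot_sb$ and Goldman's bracket to the intersection number. So Theorem~\ref{T3} implies Theorem~\ref{T2}, as well as the skew-symmetry and the isotopy invariance in Theorem~\ref{T1}. Finally, for loops, each factor in \eqref{differences} is a linear function of the homology class. Hence $\cdot_s$ is a bilinear form in $H_1(\Gamma)$. \qed

\subsection{Closed surfaces}
Let $\Phi$ be a closed connected oriented surface. A \emph{filling graph} is a finite graph $G\subset\Phi$ with blue and red vertices such that every edge leads from a blue vertex to a red one, and every face is an open disk whose boundary walk has length at most~$4$. Define $e^+$ by the cyclic order at the blue end of~$e$. For loops generic with respect to~$G$, we can form the sums \eqref{form}--\eqref{cobracket} over all edges of~$G$. In these sums the connecting paths run along $e$ and $e^+$ through their blue end, and the homotopy classes are taken in~$\Phi$.

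\begin{theor}[Turaev {\cite[Section 8.2]{Tu2}}]
These three sums are equal to $2\,a\cdot_\Phi b$, $2\,[\langle a\rangle,\langle b\rangle]_\Phi$, and $2\,\nu_\Phi(\langle a\rangle)$, respectively.
\end{theor}

\begin{proof}
At a blue vertex of degree one we have $e^+=e$, and the terms of~$e$ add up to zero. Deleting such vertices with their edges, we get a filling graph with the same sums. If no edges remain, then $\Phi$ is a sphere and all the expressions vanish. Otherwise, remove from~$\Phi$ small open disks around the red vertices, disjoint from the loops. What is left of~$G$ is a star-filling of the resulting surface~$\Gamma$. The formulas of Section~\ref{examples}, with homotopy classes taken in~$\Phi$, define weights on~$\Gamma$. Apply Lemmas \ref{invariance} and~\ref{sum} to these weights as in Section~\ref{main}.
\end{proof}

\subsection{Example}
We illustrate the signs in Theorem~\ref{T4}. Let $\Gamma$ be a large round disk in the plane with two small holes centered at $(\pm1,0)$. The segments $e_1,e_2,e_3,e_4$ going from the origin east, north, west, and south until they reach $\partial\Gamma$ form a star~$s$, and $\{s\}$ is a star-filling. Let $a$ be a figure eight going counterclockwise around the right hole and clockwise around the left one. Denote the classes of its right and left lobes by $x$ and~$y$.

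Near~$s$, the loop has two strands: $\alpha$ heading south-east and $\beta$ heading south-west. Their crossing gives $\nu_\Gamma(\langle a\rangle)=y\wedge x$. We place the strands so that $\alpha$ meets only $e_2,e_1$ and $\beta$ meets only $e_1,e_4$, each once and with sign~$+1$. Then $\alpha\cdot_s\beta=-2$ and $W_V(\alpha,\beta)=x\wedge y$. By \eqref{grouped},
$$\nu_s(a)=-2\,x\wedge y=2\,\nu_\Gamma(\langle a\rangle).$$

\end{document}
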